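\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\Lev}{\mathcal Lev}
\newcommand{\Com}{\mathcal Com}
\newcommand{\rC}{\widetilde C^*}
\newcommand{\rH}{\widetilde H^*}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
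\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Level algebras, arity and higher operations]
{Level algebras, arity and higher cohomology operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homotopy level algebra whose cohomology has a unit is an
$E_\infty$-algebra with an automorphism. Hence cochains determine the homotopy
type of a nilpotent space of finite type without any associativity data. We
then prove that the filtration by arity of an $E_\infty$-operad is stably the
Adams filtration: the cochain operations of arity at most $p^r$ see exactly the
stable cohomology operations of order at most $r$. At the prime $2$ the same
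holds for a resolution of the level operad.

\medskip
\noindent{\bf MSC (2020):} 55S20; 55P48; 55T15; 18N70.\\
\noindent{\bf Keywords:} higher cohomology operations, operads, level algebras,
$E_\infty$-structures, Adams resolutions.
\end{abstract}

\maketitle

\section*{Introduction}

Steenrod's operations measure the failure of the cup product to be commutative
on cochains. The relations of Adem and Cartan come from homotopies with more
inputs, and relations among primary operations give rise to the secondary
operations of Adams \cite{Ad}. Kristensen \cite{Kr} constructed these on
cochains, and Maunder \cite{Mau} defined operations of every order. The
homotopies on cochains are organised by the action of an $E_\infty$-operad
\cite{May,BF}. Mandell proved that this action, taken as a whole, determines
the homotopy type of a nilpotent space of finite type \cite{M1,M2}.

Chataur and Livernet \cite{CL} found that the first stages need much less. They
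use \emph{level algebras}, whose commutative product is subject only to
\[
(a*b)*(c*d)=(a*c)*(b*d).
\]
They begin a resolution of the corresponding operad $\Lev$ with cells of arity
$2$ and $4$, and show that these cells account for the Steenrod squares, their
relations, and Adams' secondary operations. This raises two questions. What
does a complete resolution see? What is gained at each arity? We answer the
first question, and we answer the second for stable operations.

\medskip

A complete resolution sees as much as an $E_\infty$-operad. Call an algebra
over a cofibrant resolution of $\Lev$ a \emph{homotopy level algebra}. Over any
commutative ring,
\begin{quote}\it
homotopy level algebras whose cohomology has a unit are equivalent to
$E_\infty$-algebras with an automorphism that induces the identity on
cohomology
\end{quote}
(theorem \ref{mainA}). No coherence is required of the unit, and no
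associativity homotopy is part of the data. It follows that two nilpotent spaces
of finite type are weakly equivalent if and only if their integral cochains are
equivalent as homotopy level algebras (corollary \ref{mandell}).

\medskip

The answer to the second question is that order is the logarithm of arity. Let
$p$ be a prime, let $p^r\le N<p^{r+1}$, and let $X$, $Y$ be finite complexes.
Then
\begin{quote}\it
a linear map $\rH(Y;\F_p)\to\rH(X;\F_p)$ is induced, after suspension, by a
morphism of cochain algebras coherent up to arity $N$ if and only if it commutes
with all stable cohomology operations of order at most $r$
\end{quote}
(theorem \ref{mainB}). This holds for an $E_\infty$-operad at every prime, and
for a resolution of $\Lev$ at the prime $2$. Behind it is the fact that, over
$\Fb_p$, the truncations in arities $1,p,p^2,\dots$ produce an Adams resolution
of the sphere spectrum (theorem \ref{adams}). For instance, the cochains of the
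cone of a stable class of Adams filtration $\ell$ split stably in all arities
below $p^\ell$ and in no others (corollary \ref{cone}). In particular the
Adem-Cartan structure of \cite{CL} cannot detect tertiary operations. Unstable
operations such as Massey products are outside the scope of this second result.

\medskip

Let us compare with earlier work. Explicit cochain formulas are known for
primary operations and for the Adem relations \cite{KM,BMM}. Smirnov \cite{Sm}
studied Adams differentials through the full $E_\infty$-structure, and Gill
\cite{Gi} proved a stable form of Mandell's theorem, again with all arities. We
know of no earlier result relating order to arity beyond secondary operations.
An exponential relation with the Adams filtration occurs in two other settings:
the lower central series of \cite{6A}, and Kuhn's theorem \cite{Ku} that
Hurewicz images of classes of filtration $\ell$ lift to the $p^\ell$-th power of
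an augmentation ideal. Our proof uses Priddy's Koszul duality \cite{Pr} and
Mandell's Artin--Schreier argument \cite{M1}. The discrete ancestor of theorem
\ref{mainA} is Toyoda's description of medial quasigroups by abelian groups with
automorphisms \cite{To}. The relation between $\Lev$ and commutative algebras
with an operator is developed by Ikonicoff \cite{Ik2}.

\medskip

Section 1 collects the results that we quote. Section 2 treats homotopy level
algebras. In section 3 we build the arity tower and identify it with an Adams
resolution, and section 4 applies this to higher operations. Five technical
lemmas are proved in section 5.

\section{Recollections}

Complexes are $\Z$-graded, with differential of degree $1$. Mapping spaces,
limits and colimits are derived. In section 2 the ground ring is any commutative
ring $k$. In sections 3 and 4 it is $\F=\F_p$, with algebraic closure $\Fb$, and
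$\rC$ denotes reduced normalized cochains.

\subsection{Operads and homotopy algebras}
For an operad $\Oo$ in sets, possibly coloured, $\Alg_\Oo$ is the
$\infty$-category of $\Oo$-algebras in the derived $\infty$-category
$\mathcal D(k)$ \cite{Lu}. By rectification \cite[Theorem 4.1.1]{Hi}, it is
obtained from the dg algebras over a cofibrant resolution of $k[\Oo]$ by
inverting quasi-isomorphisms. We write $\CAlg$ for unital $E_\infty$-algebras and
$\Com$ for the non-unital commutative operad.

The level operad is the linearization of the operad in sets
\begin{equation}\label{lev}
\Lev(n)=\Big\{h\in\mathbb N^n\ :\ \sum_i2^{-h_i}=1\Big\},
\end{equation}
in which composition adds exponents and the product is $(1,1)$
\cite[Proposition 5.1.8]{Ik}. Every $E_\infty$-algebra is a homotopy level
algebra through $\Lev\to\Com$.

\subsection{The extended Steenrod algebra}
The algebra $\mathcal B$ is generated by the $P^i$, $i\in\Z$, together with the
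$\beta P^i$ if $p$ is odd, modulo the Adem relations. For $p=2$, $P^i$ means
$Sq^i$. The relations are homogeneous, so $\mathcal B$ is graded by length. A
module is \emph{unstable} if $P^ix=0$ for $i>|x|$ when $p=2$, and if
$\beta^\epsilon P^ix=0$ for $2i+\epsilon>|x|$ when $p$ is odd. Let $\B M$ be the
free unstable $\mathcal B$-module on a graded vector space $M$. We use the
following facts, from \cite{May} and \cite[Theorem 1.4 and \S\S11--12]{M1}.
\begin{itemize}
\item[(B1)] $\B(\F x)$ has as a basis the admissible monomials on $x$ of excess
at most $|x|$, that is, those in which no letter is killed by instability.
\item[(B2)] The cohomology of an $E_\infty$-algebra is naturally an unstable
$\mathcal B$-module. The operations satisfy the Cartan formula and commute up to
sign with suspension. For a complex $W$, the module $\B H^*W$ embeds in the
cohomology of the free non-unital $E_\infty$-algebra on $W$, and generates it as
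an algebra. Monomials of length $j$ lie in arity $p^j$.
\item[(B3)] The Steenrod algebra is $\mathcal A=\mathcal B/\mathcal B(1-P^0)$.
If $|x|=n\ge1$, the free unstable $\mathcal A$-module $F(n)$ has the resolution
\[
0\to\B(\F x)\xrightarrow{\ x\mapsto x-P^0x\ }\B(\F x)\to F(n)\to0 .
\]
\end{itemize}
We write $\mathcal U$ for the category of unstable $\mathcal A$-modules.

\subsection{Adams resolutions}\label{recadams}
Let $\mathbb L_0\leftarrow\mathbb L_1\leftarrow\cdots$ be a tower of spectra
under the sphere $\Sp$, and put $\mathbb L_{-1}=0$. Its \emph{layers} are the
fibres of the maps $\mathbb L_r\to\mathbb L_{r-1}$. Let $I_r$ be the fibre of
$\Sp\to\mathbb L_{r-1}$. The tower is an \emph{Adams resolution} if its layers
are $H\F$-modules and each $I_{r+1}\to I_r$ is zero in mod $p$ homology
\cite{Mi}. We denote the canonical one by $(\A_r)$, so that $\A_0=H\F$.

A map which is zero in homology becomes null when followed by any map to an
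$H\F$-module. Induction on $r$ then gives two standard facts.
\begin{itemize}
\item[(A1)] An Adams resolution maps, under $\Sp$, to every tower whose layers
are $H\F$-modules.
\item[(A2)] A composite of $r$ maps which are zero in homology becomes null when
followed by any map to a spectrum built by extensions from $r$ $H\F$-modules.
\end{itemize}
For finite complexes $X$ and $Y$, a linear map $\varphi:\rH Y\to\rH X$ is the
same as a stable map $X\to H\F\wedge Y$. The Adams differentials
$d_1,\dots,d_r$ vanish on $\varphi$ exactly when it lifts to $\A_r\wedge Y$. A
stable map $X\to Y$ has Adams filtration greater than $r$ exactly when it becomes
null in $\A_r\wedge Y$.

\subsection{Linearization}
Let $Z$ be a homotopy functor from finite pointed complexes to pointed spaces,
with $Z(*)\simeq*$. The spaces $Z(S^n)$ form a spectrum $\partial Z$, and
\begin{equation}\label{lin}
\colim_n\Omega^nZ(\Sigma^nY)\simeq\Omega^\infty(\partial Z\wedge Y)
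\end{equation}
naturally in $Y$. The functor $\partial$ preserves finite limits \cite{Go}.

\section{Homotopy level algebras}

In this section we embed every homotopy level algebra in a graded
$E_\infty$-algebra. When there is a unit, we invert it and then remove the
grading.

\subsection{The operad $\G$}
Let $\Gamma$ be the additive group $\Z[1/2]$, on which $\Z$ acts by powers of $2$.

\begin{definition}
The operad $\G$ has $\Gamma$ as its set of colours. For $n\ge0$, its operations
$(m_1,\dots,m_n)\to m$ are the $h\in\Z^n$ with $\sum_i2^{-h_i}m_i=m$. Composition
adds exponents.
\end{definition}

The operations with $h=0$ form a suboperad $\G_0$. Its algebras are the
$\Gamma$-graded unital $E_\infty$-algebras $G=\bigoplus_mG_m$. We call $m$ the
\emph{weight}, and write $\Gr=\Alg_{\G_0}$. The group $\Z$ acts on $\Gr$ by
rescaling weights.

\begin{lemma}\label{semi}
Restriction to $\G_0$ induces an equivalence $\Alg_\G\simeq\Gr^{h\Z}$.
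\end{lemma}

The proof is in \ref{pfsemi}. Thus a $\G$-algebra is a graded $E_\infty$-algebra
$G$ with an automorphism $\tau$ which halves weights, and $h$ acts as
$\prod_i\tau^{h_i}(a_i)$. By \eqref{lev}, $\Lev$ is the \emph{full} suboperad of
$\G$ on the colour $1$. So $G_1$ is a homotopy level algebra, with
$a*b=\tau(ab)$.

\begin{proposition}\label{J}
The functor $G\mapsto G_1$ has a left adjoint $J:\Alg_{\Lev}\to\Alg_\G$, and the
unit $A\to(JA)_1$ is an equivalence.
\end{proposition}

\begin{proof}
The left adjoint is operadic left Kan extension \cite[\S3.1.3]{Lu}. The complex
$(JA)_1$ is the colimit of the $A^{\otimes n}$ over the category whose objects
are the operations $(1,\dots,1)\to1$ of $\G$, and whose morphisms are
factorizations through operations of $\Lev$. As $\Lev$ is full, the identity
operation is a terminal object.
\end{proof}

\subsection{Periodic algebras}

\begin{definition}
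A homotopy level algebra $A$ is \emph{unital} if some $e\in H^0A$ satisfies
$e*a=a$ for all $a\in H^*A$. Such an $e$ is unique. Let $\Alg^u_{\Lev}$ be the
subcategory of unital algebras and of morphisms preserving the class $e$.

A $\G$-algebra $G$ is \emph{periodic} if $G_1$ is unital and $e$ is invertible in
the ring $H^0G$. Let $\Per\subset\Alg_\G$ be the full subcategory of periodic
algebras.
\end{definition}

Whenever $G_1$ is unital, the relation $e*e=e$ gives
\begin{equation}\label{roots}
\tau(e)^2=e,\qquad\tau^{-j}(e)=e^{2^j}\quad(j\ge0).
\end{equation}

\begin{lemma}\label{per}
Let $G$ be periodic.
\begin{itemize}
\item[a)] The ring $H^0G$ has an invertible element in every weight.
\item[b)] The automorphism $\tau$ is the identity on $H^*G_0$.
\item[c)] The only invertible $x\in H^0G_1$ with $x*x=x$ is $e$.
\end{itemize}
\end{lemma}

\begin{proof}
For a), take integral powers of $\tau^j(e)$, which has weight $2^{-j}$. For
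$u\in H^*G_0$ we have $ue=e*(ue)=\tau(u)\tau(e^2)=\tau(u)e$, which gives b). In
c), write $x=ue$ with $u$ invertible of weight $0$. By b), $x*x=u^2e$, so $u=1$.
\end{proof}

\begin{proposition}\label{first}
The functor $G\mapsto G_1$ is an equivalence $\Per\simeq\Alg^u_{\Lev}$.
\end{proposition}

\begin{proof}
Morphisms of periodic algebras preserve $e$ by lemma \ref{per} c), so the functor
is defined. Let $A$ be unital and let $G=JA$. The localization $G[e^{-1}]$ in
$\Gr$ has cohomology $(H^*G)[e^{-1}]$, and maps out of it are the maps out of $G$
which invert $e$. By \eqref{roots}, inverting $e$ is the same as inverting
$\tau(e)$. Hence $G[e^{-1}]$ is a $\G$-algebra, with the same universal property
in $\Alg_\G$. Its cohomology in weight $1$ is the colimit of
\[
H^*G_1\xrightarrow{\ e\ }H^*G_2\xrightarrow{\ e^2\ }H^*G_4
\xrightarrow{\ e^4\ }\cdots .
\]
For $a\in H^*G_1$, relation \eqref{roots} gives
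$\tau^{j+1}\big(e^{2^j}\,\tau^{-j}(a)\big)=\tau(ea)=a$. So all these maps are
bijective. With proposition \ref{J}, this shows that $A\to G[e^{-1}]_1$ is an
equivalence. In particular $G[e^{-1}]$ is periodic.

Let $G'$ be periodic. Maps $G[e^{-1}]\to G'$ are the level maps $A\to G'_1$ which
send $e$ to an invertible class. By lemma \ref{per} c), these are the maps
preserving the unit. So $A\mapsto JA[e^{-1}]$ is left adjoint to our functor, and
the unit of the adjunction is an equivalence. The right adjoint is conservative
by lemma \ref{per} a). It is therefore an equivalence.
\end{proof}

The group algebra $k[\Gamma]$, with $\tau(x^m)=x^{m/2}$, is periodic.

\begin{proposition}\label{initial}
The algebra $k[\Gamma]$ is an initial object of $\Per$.
\end{proposition}

\begin{proof}
Let $G$ be periodic. By adjunction, a map $k[\Gamma]\to G$ in $\Gr$ is an
$E_\infty$-section of the weight map $\coprod_m\Omega^\infty G_m\to\Gamma$, where
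the source carries its multiplicative structure. A section lands in the
invertible components, which form the infinite loop space of a connective
spectrum $U$. By lemma \ref{per} a) there is a fibre sequence
\[
gl_1(G_0)\to U\to H\Gamma
\]
of spectra with $\Z$-action. By lemma \ref{semi}, $\Map_\G(k[\Gamma],G)$ is the
space of equivariant sections of $U\to H\Gamma$. It is contractible if the
spectrum of equivariant maps $H\Gamma\to gl_1(G_0)$ is zero.

By lemma \ref{per} b), $\Z$ acts trivially on the homotopy groups of $gl_1(G_0)$,
hence on each of its Postnikov layers. Equivariant maps from $H\Gamma$ to such a
layer are maps out of $(H\Gamma)_{h\Z}$. This spectrum is the cofibre of
$1-\frac12:H\Gamma\to H\Gamma$, so it is zero. We conclude by passing to the
limit over the Postnikov tower.
\end{proof}

\subsection{Main theorem on level algebras}
Let $\CAlg^{\rm aut}$ be the full subcategory of $\Fun(B\Z,\CAlg)$ on the pairs
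$(B,\tau)$ such that $\tau$ induces the identity on $H^*B$.

\begin{theorem}\label{mainA}
Over any commutative ring there is an equivalence of $\infty$-categories
\[
\CAlg^{\rm aut}\simeq\Alg^u_{\Lev}.
\]
It sends $(B,\tau)$ to the complex $B$ with the product $a*b=\tau(ab)$. On pairs
$(B,\mathrm{id})$ it is restriction along $\Lev\to\Com$.
\end{theorem}

\begin{proof}
Restriction along the map from $\G_0$ to the unital commutative operad sends
$B\in\CAlg$ to the graded algebra $B[\Gamma]=B\otimes k[\Gamma]$. This defines a
functor $\CAlg\to\Gr_{k[\Gamma]/}$, which is $\Z$-equivariant for the trivial
action on the source. It is an equivalence with inverse $G\mapsto G_0$. Indeed,
for any $G$ under $k[\Gamma]$, the map $G_0\otimes k[\Gamma]\to G$ is in each
weight the multiplication by an invertible class. Taking homotopy fixed points,
we get
\[
\Fun(B\Z,\CAlg)\simeq(\Alg_\G)_{k[\Gamma]/}.
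\]
The pair $(B,\tau)$ goes to $B[\Gamma]$ with the automorphism
$bx^m\mapsto\tau(b)x^{m/2}$. Its part of weight $1$ is $B$, with $a*b=\tau(ab)$.
If $\tau$ is the identity on $H^*B$, this algebra is periodic, and the converse
is lemma \ref{per} b). Propositions \ref{initial} and \ref{first} now give
\[
\CAlg^{\rm aut}\simeq\Per_{k[\Gamma]/}\simeq\Per\simeq\Alg^u_{\Lev}.
\]
For the trivial action, the $\G$-algebra $B[\Gamma]$ is the restriction of $B$
along the map from $\G$ to the unital commutative operad. This proves the last
assertion.
\end{proof}

\begin{corollary}\label{loops}
For unital $E_\infty$-algebras $A$ and $B$, the space of unital level maps
$A\to B$ is the free loop space of $\Map_{\CAlg}(A,B)$. In particular $A$ and $B$
are equivalent as homotopy level algebras if and only if they are equivalent as
$E_\infty$-algebras.
\end{corollary}

\begin{proof}
The first assertion describes the maps between two constant functors on
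$B\Z=S^1$. A level equivalence preserves $e$, so it comes from an equivalence
$(A,\mathrm{id})\simeq(B,\mathrm{id})$, and we may forget the automorphisms.
\end{proof}

\begin{corollary}\label{mandell}
Let $X$ and $Y$ be connected nilpotent spaces of finite type. They are weakly
equivalent if and only if $C^*(X;\Z)$ and $C^*(Y;\Z)$ are equivalent as homotopy
level algebras. Their $p$-completions are weakly equivalent if and only if
$C^*(X;\F_p)$ and $C^*(Y;\F_p)$ are equivalent as homotopy level algebras.
\end{corollary}

\begin{proof}
With $E_\infty$-algebras in place of level algebras, the first statement is the
main theorem of \cite{M2}. The second then follows from the main theorem of
\cite{M1}, after extending scalars to $\Fb_p$. Apply corollary \ref{loops}.
\end{proof}

\section{The arity tower}

We now filter a resolution by the arity of its cells, and compute what each stage
sees after suspension. Throughout, $\Oo$ is $\Com$, or $p=2$ and $\Oo$ is $\Lev$.

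\subsection{Truncated operads}
By attaching cells, choose a quasi-free resolution $\Q\to\F[\Oo]$. Its generators
$V(n)$, $n\ge2$, are free $\Sigma_n$-modules in degrees $\le0$. Thus $\Q(0)=0$ and
$\Q(1)=\F$. By cofibrancy, the resolution of $\Lev$ maps to that of $\Com$, which
maps to the Barratt--Eccles operad. So reduced cochains are naturally
$\Q$-algebras \cite{BF}.

\begin{definition}
Let $\Q_N\subset\Q$ be the dg suboperad generated by the $V(n)$ with $n\le N$. A
\emph{morphism of arity $N$} is a morphism in the homotopy category of
$\Q_N$-algebras.
\end{definition}

The $\Sigma$-module $\Q^{\circ s}$ is spanned by labelled trees with $s$ levels.
Let $F_s^N$ be its part of arity at most $N$, and use the same notation for the
associated functor on complexes. For a $\Q$-algebra $A$, the free algebras
\[
\R^N_sA=\Q\big(F^N_s(A)\big)\subset\Q^{\circ(s+1)}(A)
\]
form a simplicial subalgebra of the bar resolution. Indeed, a face sends a
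generator to an expression in generators with no more leaves, and a degeneracy
preserves the number of leaves.

\begin{lemma}\label{bar}
For $\Q$-algebras $A$ and $B$ there is a natural equivalence
\[
\Map_{\Q_N}(A,B)\simeq\Tot\Map_\Q(\R^N_\bullet A,B).
\]
\end{lemma}

The proof is in \ref{pfbar}.

\subsection{Construction of the tower}
Let $K$ be $\F$ or $\Fb$, regarded as an $\F$-algebra. For a finite pointed
complex $Y$, set
\[
T_N(Y)=\Map_{\Q_N}(\rC Y,K),\qquad
Z^\bullet_N(Y)=\Map_\Q(\R^N_\bullet\rC Y,K).
\]
These spaces are pointed by the zero map, and $T_N=\Tot Z^\bullet_N$. The functor
$\rC(-;K)$ turns colimits of pointed spaces into limits of algebras, so
\[
\Map_*(X,T_N(Y))\simeq\Map_{\Q_N}\big(\rC Y,\rC(X;K)\big).
\]
In particular there is a natural map $Y\to T_N(Y)$.

\begin{definition}
The \emph{arity tower} is the tower of spectra $\T_N=\partial T_N$, $N\ge1$, under
$\Sp$.
\end{definition}

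For finite $X$, formula \eqref{lin} gives
\begin{equation}\label{stable}
\colim_n\Map_{\Q_N}\big(\rC\Sigma^nY,\rC(\Sigma^nX;K)\big)\simeq
\Map(\Sigma^\infty X,\T_N\wedge Y).
\end{equation}
We have $\T_1=HK$. The projection $\T_N\to\T_1$ sends a morphism to its effect on
cohomology, and $\Sp\to\T_N$ sends a map $f$ of spaces to $f^*$.

\begin{proposition}\label{layers}
\begin{itemize}
\item[a)] The fibre of $\T_N\to\T_{N-1}$ is an $H\F$-module.
\item[b)] For every spectrum $E$ we have
$\T_N\wedge E\simeq\Tot(\partial Z^\bullet_N\wedge E)$, and the tower of partial
totalizations is constant from stage $N-1$ on.
\end{itemize}
\end{proposition}

\begin{proof}
Put $A=\rC Y$. The cofibre of $\R^{N-1}_sA\to\R^N_sA$ is the free algebra on
$W_s=\Q^{\circ s}(N)\otimes_{\Sigma_N}A^{\otimes N}$. The face $d_0$ sends a tree
whose root has at least two inputs to an operation on trees with fewer than $N$
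leaves, which is zero in the cofibre. So all faces preserve the generators, and
the cofibre is free on a simplicial complex $W_\bullet$. The fibre of
$T_N(Y)\to T_{N-1}(Y)$ is then the space of maps of complexes
$|W_\bullet|\to K$. This is naturally the infinite loop space of an
$H\F$-module, which proves a).

A tree with $s\ge N$ levels and at most $N$ leaves has a level made of
identities, so it is degenerate. Since $Z^s_N(Y)=\Map(F^N_s(A),K)$, the matching
maps of $Z^\bullet_N$ are equivalences for $s\ge N$. Matching objects and partial
totalizations are finite limits, so they commute with $\partial$ and with
$-\wedge E$. This proves b).
\end{proof}

\subsection{Comparison with the Adams resolution}
For $i\ge1$, let $K_i=\rH(S^i;K)$. By the Cartan formula, $P^0$ acts on $K_i$ as
the Frobenius of $K$. For an unstable $\mathcal B$-module $M$, the modules
$\B^{s+1}M$ form the bar resolution of $M$. Let $(\B^sM)_{\le r}$ be the part of
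$\B^sM$ of total length at most $r$. Then $\B((\B^\bullet M)_{\le r})$ is a
simplicial submodule of the bar resolution, and we set
\[
D^s_r(M,i)=\Hom_{\mathcal B}\big(\B((\B^sM)_{\le r}),K_i\big)
=\Hom_\F\big((\B^sM)_{\le r},K_i\big).
\]
The next three lemmas are proved in \ref{pfsusp}, \ref{pfkoszul} and \ref{pflev}.

\begin{lemma}\label{susp}
Let $\Oo=\Com$, $p^r\le N<p^{r+1}$ and $i\ge1$. There is a natural surjection of
cosimplicial abelian groups
\[
\rho:\pi_iZ^\bullet_N(Y)\to D^\bullet_r(\rH Y,i),
\]
compatible with decreasing $N$. Its kernel is killed by the suspension map
$\pi_iZ^\bullet_N(Y)\to\pi_{i+1}Z^\bullet_N(\Sigma Y)$.
\end{lemma}

\begin{lemma}\label{koszul}
Let $K=\Fb$, and let $M\in\mathcal U$ be concentrated in positive degrees. The
group $H^s(D^\bullet_r(M,i))$ is zero for $s>r$, and is isomorphic to
$\Ext^s_{\mathcal U}(M,\Sigma^i\F)$ for $s<r$.
\end{lemma}

\begin{lemma}\label{levcom}
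For $p=2$, the map $\Lev\to\Com$ induces an equivalence between the two arity
towers.
\end{lemma}

\begin{theorem}\label{adams}
\begin{itemize}
\item[a)] If $p^r\le N<p^{r+1}$, then $\T_N\to\T_{p^r}$ is an equivalence.
\item[b)] For $K=\Fb$, the tower $(\T_{p^r})_{r\ge0}$ is an Adams resolution of
$\Sp$.
\item[c)] For $K=\F$, there are maps of towers $\A_r\to\T_{p^r}\to\A_r$ under
$\Sp$, both equal to the identity of $H\F$ for $r=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By lemma \ref{levcom} we may take $\Oo=\Com$. Let $E$ be the spectrum defined by
finite complexes $Y_n$ and maps $\Sigma Y_n\to Y_{n+1}$. By \eqref{lin},
\[
\pi_t(\partial Z^\bullet_N\wedge E)=\colim_n\pi_{n+t}Z^\bullet_N(Y_n).
\]
By lemma \ref{susp} each transition map factors through $\rho$. The factorization
is cosimplicial because $\rho$ is onto. Hence
\begin{equation}\label{pi}
\pi_t(\partial Z^\bullet_N\wedge E)\cong\colim_nD^\bullet_r(\rH Y_n,n+t).
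\end{equation}
For $Y_n=S^n$, this shows that $\partial Z^s_N\to\partial Z^s_{p^r}$ is an
equivalence for every $s$. This proves a). With proposition \ref{layers} a), it
also shows that the layers of $(\T_{p^r})$ are $H\F$-modules.

Let $K=\Fb$. Take for $Y_n$ the $(2n-1)$-skeleton of a model of $K(\F,n)$ of finite
type, so that $E=H\F$. The map $F(n)\to\rH Y_n$ is bijective in degrees
$\le2n-2$. The groups $\Ext^*_{\mathcal U}(-,\Sigma^{n+t}\F)$ vanish on modules
concentrated in degrees $>n+t$. So, for fixed $t$ and large $n$,
\[
\Ext^s_{\mathcal U}(\rH Y_n,\Sigma^{n+t}\F)
\cong\Ext^s_{\mathcal U}(F(n),\Sigma^{n+t}\F)=
\begin{cases}\F&\text{if }s=t=0,\\0&\text{otherwise.}\end{cases}
\]
By proposition \ref{layers} b), the homology $H_*\T_{p^r}$ has a finite natural
filtration $\mathrm{Fil}^s$, whose quotients are subquotients of the cohomology
of \eqref{pi}. Lemma \ref{koszul} now gives
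\begin{equation}\label{fil}
\mathrm{Fil}^{r+1}H_*\T_{p^r}=0 .
\end{equation}
For $r\ge1$ it also gives $\mathrm{Fil}^1=\mathrm{Fil}^r$ and
$\dim(\mathrm{Fil}^0/\mathrm{Fil}^1)\le1$. The subgroup $\mathrm{Fil}^1$ is the
kernel of the map to $H_*(\partial Z^0_{p^r})=H_*(HK)$, and the image $1$ of the
generator of $H_*\Sp$ is not in this kernel. Therefore
\[
H_*\T_{p^r}=\F\cdot1\oplus\mathrm{Fil}^r\qquad(r\ge1).
\]
By \eqref{fil} for $r-1$, the summand $\mathrm{Fil}^r$ maps to zero in
$H_*\T_{p^{r-1}}$.

Let $I_{r+1}$ be the fibre of $\Sp\to\T_{p^r}$. This map is injective in homology,
so $H_*I_{r+1}$ is a shift of $H_*\T_{p^r}/\F\cdot1$, and $I_1\to\Sp$ is zero in
homology. We have just shown that $I_{r+1}\to I_r$ is zero in homology for
$r\ge1$. This proves b).

Finally let $K=\F$. By (A1), the tower $(\A_r)$ maps to $(\T_{p^r})$. The latter
maps to the tower for $\Fb$, which maps to $(\A_r)$ by b) and (A1). For $r=0$ we
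obtain self-maps of $H\F$ under $\Sp$, and any such map is homotopic to the
identity.
\end{proof}

\section{Higher cohomology operations}

In this section $K=\F$, and $\Oo$ is as in section 3. We translate theorem
\ref{adams} into a statement about cohomology operations.

\subsection{Operations of order $r$}
We describe stable operations by universal examples, in the manner of
\cite{Ad,Mau}, with any number of variables.

\begin{definition}
A \emph{stable operation $\Phi$ of order at most $r$} consists of a spectrum $E$
built by extensions from $r$ $H\F$-modules, and of two maps of spectra
$u:E\to L$ and $v:E\to L'$ to $H\F$-modules. On a pointed space $X$ it is the
relation
\[
\Phi_X=\{(ug,vg)\ :\ g\in[\Sigma^\infty X,E]\}
\subset[\Sigma^\infty X,L]\times[\Sigma^\infty X,L'].
\]
\end{definition}

Thus $\Phi$ is defined on the classes which lift to $E$, and its indeterminacy
comes from the choice of the lift. Primary operations have $r=1$, and Adams'
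secondary operations have $r=2$.

Regard a linear map $\varphi:\rH Y\to\rH X$ as a stable map $X\to H\F\wedge Y$. It
sends a class $y:Y\to L$ to $\varphi(y)=\hat y\circ\varphi$, where
$\hat y:H\F\wedge Y\to L$ is the linear extension of $y$. We say that $\varphi$
\emph{commutes with} $\Phi$ if it sends $\Phi_Y$ into $\Phi_X$.

\subsection{Main theorem on arity}

\begin{theorem}\label{mainB}
Let $X$ and $Y$ be finite pointed complexes, and let $p^r\le N<p^{r+1}$. For a
linear map $\varphi:\rH Y\to\rH X$ of degree $0$, the following are equivalent.
\begin{itemize}
\item[i)] For some $n$, and then for all larger $n$, the map $\Sigma^n\varphi$ is
induced by a morphism $\rC\Sigma^nY\to\rC\Sigma^nX$ of arity $N$.
\item[ii)] The map $\varphi$ commutes with all stable operations of order at most
$r$.
\item[iii)] The Adams differentials $d_1,\dots,d_r$ vanish on $\varphi$.
\end{itemize}
Moreover, two maps $f,g:X\to Y$ induce the same morphism of arity $N$ after enough
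suspensions if and only if $f-g$ has Adams filtration greater than $r$.
\end{theorem}

\begin{proof}
By \eqref{stable}, condition i) says that $\varphi$ lifts to $\T_N\wedge Y$. By
theorem \ref{adams} a) and c), this happens exactly when it lifts to
$\A_r\wedge Y$, which is iii). In the same way $f-g$ becomes null in
$\T_N\wedge Y$ exactly when it becomes null in $\A_r\wedge Y$. It remains to
compare ii) and iii), which are both empty for $r=0$. Let $r\ge1$.

Assume ii). Take $E=\A_{r-1}\wedge Y$. Let $u$ be the projection to $H\F\wedge Y$,
and let $v$ be the $k$-invariant with fibre $\A_r\wedge Y$. The canonical map
$Y\to E$ shows that $(\eta,0)\in\Phi_Y$, where $\eta:Y\to H\F\wedge Y$ is the unit.
Since $\varphi(\eta)=\varphi$, we get $(\varphi,0)\in\Phi_X$. So $\varphi$ lifts to
$\A_r\wedge Y$.

Assume iii), and let $\tilde\varphi:X\to\A_r\wedge Y$ be a lift. Let $(E,u,v)$ have
order at most $r$, and let $y:Y\to E$. By (A2), $y$ extends to
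$\bar y:\A_{r-1}\wedge Y\to E$. Let $w$ be $u$ or $v$. The map $w\bar y$ agrees on
$Y$ with the composite of $\widehat{wy}$ and the projection to $H\F\wedge Y$. Their
difference therefore factors through $\Sigma I_r\wedge Y$, where the $I_r$ are the
fibres of the canonical resolution. Since $I_{r+1}\to I_r$ is zero in homology,
the difference vanishes on $\A_r\wedge Y$. Hence the composite
\[
x:X\xrightarrow{\ \tilde\varphi\ }\A_r\wedge Y\to\A_{r-1}\wedge Y
\xrightarrow{\ \bar y\ }E
\]
satisfies $ux=\varphi(uy)$ and $vx=\varphi(vy)$. This proves ii).
\end{proof}

A morphism of arity $N$ is an equivalence when it is bijective on cohomology. So
the theorem also classifies finite complexes up to stable equivalence in arity
$N$. The next result shows that every power of $p$ is needed.

\begin{corollary}\label{cone}
Let $\alpha\in\pi_m\Sp$ have mod $p$ Adams filtration exactly $\ell\ge1$. Consider
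the $\Q_N$-algebras
\[
\rC(S^n\cup_\alpha e^{n+m+1})\quad\text{and}\quad\rC(S^n\vee S^{n+m+1}).
\]
If $N<p^\ell$, they are equivalent for all large $n$. If $N\ge p^\ell$, they are
not equivalent for any $n$.
\end{corollary}

\begin{proof}
Let $C\alpha$ be the stable cone. If $p^r\le N<p^{r+1}$ with $r<\ell$, then $\alpha$
is zero in $\pi_m\A_r$. So the unit $S^{m+1}\to\A_r\wedge S^{m+1}$ lifts to
$\A_r\wedge C\alpha$. Together with the bottom cell, this gives a map
$S^0\vee S^{m+1}\to\A_r\wedge C\alpha$ which lifts an isomorphism of cohomology.
Theorem \ref{mainB} gives the equivalence.

Conversely, an equivalence in arity $p^\ell$ gives a map
$S^{m+1}\to\A_\ell\wedge C\alpha$. Its projection $z\in\pi_0\A_\ell$ to the top cell
is non-zero in $\pi_0H\F$ and satisfies $z\alpha=0$. Write $z=c+z'$, where $c$ is an
integer prime to $p$ and $z'$ comes from the fibre of $\A_\ell\to H\F$. That fibre
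is built from $\ell$ $H\F$-modules, so $z'\alpha=0$ by (A2). Thus $c\alpha=0$ in
$\pi_m\A_\ell$, a group killed by a power of $p$. Then $\alpha$ has filtration
greater than $\ell$, a contradiction.
\end{proof}

\begin{examples}
a) The mod $p$ cochains of a highly suspended Moore space for $\Z/p^\ell$ first
differ from those of a wedge of spheres in arity $p^\ell$. So no bounded arity
determines the mod $p$ homotopy type, even for complexes with two cells.

b) At the prime $2$, the classes $\eta$, $\nu^2$, $\epsilon$ and $\kappa$ have
filtrations $1$, $2$, $3$ and $4$. Their cones are first detected stably in arities
$2$, $4$, $8$ and $16$, for $\Lev$ as well as for $\Com$.

c) The cells of the operad $\Lev^{AC}$ of \cite{CL} have arity $2$ or $4$, so its
action on cochains factors up to homotopy through $\Q_4$. Hence, for any class of
filtration at least $3$, the two algebras of corollary \ref{cone} are equivalent as
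Adem-Cartan algebras when $n$ is large.
\end{examples}

\section{Proof of technical lemmas}

\subsection{Proof of lemma \ref{semi}}\label{pfsemi}
The unary operations $h=1$ give an isomorphism between the inclusion $\G_0\to\G$
and its composite with the halving of colours. This defines a functor
$\Alg_\G\to\Gr^{h\Z}$. The unary operations of $\G$ form the action groupoid
$\Gamma/\!/\Z$, and our functor commutes with the forgetful functors to
\[
\Fun(\Gamma/\!/\Z,\mathcal D(k))\simeq\Fun(\Gamma,\mathcal D(k))^{h\Z}.
\]
Both forgetful functors are conservative, preserve sifted colimits and have left
adjoints. So it suffices to compare free algebras \cite[Corollary 4.7.3.16]{Lu}.

In weight $m$, the free $\G$-algebra on $W$ is the colimit of the
$\bigotimes_iW_{m_i}$ over the groupoid of operations $h:(m_1,\dots,m_n)\to m$. The
morphisms of this groupoid are generated by permutations and by unary operations on
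the inputs. Each operation is made into one with $h=0$ by a unique family of unary
operations. So the groupoid is equivalent to that of finite families in $\Gamma$
with sum $m$. The colimit over the latter is the free graded $E_\infty$-algebra,
which also underlies the free object of $\Gr^{h\Z}$.\qed

\subsection{Proof of lemma \ref{bar}}\label{pfbar}
Put $\Pp=\Q_N$. Since $\Pp$ and $\Q$ agree in arities $\le N$, the algebras
$\Pp(F^N_\bullet(A))$ form a simplicial subalgebra of $\Pp^{\circ(\bullet+1)}(A)$.
They are free, and extension to $\Q$ turns them into $\R^N_\bullet A$. Realizations
of algebras are computed on the underlying complexes, and the bar resolution has
realization $A$. So it suffices to show that
\[
|\Pp(F^N_\bullet(A))|\to|\Pp^{\circ(\bullet+1)}(A)|
\]
is a quasi-isomorphism.

Filter both sides by the total number of leaves. The filtration is increasing,
exhaustive and bounded below, and on the associated graded the action on $A$ is
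trivial. All the $\Sigma$-modules involved are free and lie in degrees $\le0$. We
are therefore reduced to showing that the subobject $\Pp\circ F^N_\bullet$ of the
bar construction $B_\bullet(\Pp,\Pp,1)$ has the same realization, arity by arity.
Here $1$ is the unit $\Sigma$-module.

In a fixed arity, filter by the number of inputs of the root. This filtration is
finite, and the associated graded map is
\[
\Pp\circ B_\bullet(1,\Pp,1)_{\le N}\to\Pp\circ B_\bullet(1,\Pp,1).
\]
By the Eilenberg--Zilber and K\"unneth theorems, it is enough that
$|B_\bullet(1,\Pp,1)|$ be acyclic in arities $>N$. The augmentation ideal of $\Pp$
is the quasi-free right module $V_{\le N}\circ\Pp$. Hence
$1\circ^{\mathbb L}_\Pp1\simeq1\oplus V_{\le N}[1]$, which vanishes in arities
$>N$.\qed

\subsection{Proof of lemma \ref{susp}}\label{pfsusp}
Put $A=\rC Y$ and $M=H^*A$. Iterating (B2) gives natural injections
$\B^sM\to H^*\Q^{\circ s}(A)$, which send total length $j$ into arity $p^j$. They
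assemble into a map of simplicial $\mathcal B$-modules
$\B((\B^\bullet M)_{\le r})\to H^*\R^N_\bullet A$. An element of
\[
\pi_iZ^s_N(Y)=\Hom_\F(H^iF^N_s(A),K)
\]
is a homotopy class of algebra maps $\R^N_sA\to\rC(S^i;K)$. Restricting its effect
on cohomology defines $\rho$. This map is cosimplicial, and it is onto because
$(\B^sM)_{\le r}$ injects into $H^*F^N_s(A)$.

Write $\Omega$ for the loop functor of complexes, so that
$\rC\Sigma Y\simeq\Omega A$. The suspension map is dual to the part of arity $\le N$
of the canonical map
\[
\sigma_s:\Q^{\circ s}(\Omega A)\to\Omega\,\Q^{\circ s}(A).
\]
So we must show that the image of $\sigma_s$ in cohomology lies in $\Omega\B^sM$.
This is clear for $s=0$.

For any complex $W$, the map $\sigma_1:\Q(\Omega W)\to\Omega\Q(W)$ is a map of
algebras extending the identity of $\Omega W$. Products vanish in the cohomology of
the loops of an algebra. By (B2), the image of $\sigma_1$ therefore lies in
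$\Omega\B H^*W$. In general $\sigma_s$ is the composite
\[
\Q\big(\Q^{\circ(s-1)}(\Omega A)\big)\xrightarrow{\ \Q(\sigma_{s-1})\ }
\Q\big(\Omega\,\Q^{\circ(s-1)}(A)\big)\xrightarrow{\ \sigma_1\ }
\Omega\,\Q^{\circ s}(A).
\]
By induction, and because $\F$ is a field, $\sigma_{s-1}$ factors up to homotopy
through $\Omega W$, where $W$ is $\B^{s-1}M$ with zero differential. By naturality
of $\sigma_1$, the image of $\sigma_s$ lies in $\Omega\B(\B^{s-1}M)$.\qed

\subsection{Proof of lemma \ref{koszul}}\label{pfkoszul}
We first check that the unstable operations form a Koszul algebra. The argument is
that of \cite[Theorem 5.3]{Pr}; see also \cite{Ba}. Unstable $\mathcal B$-modules
are the representations of a quiver with relations. Its vertices are the degrees
$n\in\Z$, and its arrows are the generators not killed by instability. By (B1) the
admissible paths form a basis of the resulting algebra. An arrow leaving $n$ ends
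at a vertex $\le pn$, so there are finitely many paths with given length and
endpoints. An Adem relation rewrites an inadmissible path of length two as a
combination of paths with a smaller middle vertex.

Filter the length $j$ part of the normalized bar complex of this algebra by the sum
of the vertices of the concatenated path. The associated graded is a sum of
complexes indexed by the paths $w$ of length $j$. The summand of $w$ is spanned by
the ways of cutting $w$ into admissible pieces, and the differential erases a cut.
It is acyclic if some pair of consecutive arrows of $w$ is admissible. Otherwise it
is one-dimensional, in homological degree $j$. So the length $j$ part has homology
only in degree $j$.

The normalized kernel of $D^\bullet_j\to D^\bullet_{j-1}$ is obtained from this
complex by tensoring with $M$ over the vertices and applying $\Hom_\F(-,K_i)$. Its
cohomology is therefore concentrated in degree $j$. It follows that
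$H^sD^\bullet_r=0$ for $s>r$. It also follows, by the Milnor sequence, that the
kernel of $\lim_jD^\bullet_j\to D^\bullet_r$ has no cohomology in degrees $\le r$.
The limit is the full cobar complex. Hence, for $s<r$, the group $H^sD^\bullet_r$ is
$\Ext^s(M,K_i)$ in the category of unstable $\mathcal B$-modules.

Finally take $M=F(n)$ with $n\ge1$. By (B3), these groups vanish if $n\ne i$, and
for $n=i$ they are the cohomology of
\[
\Fb\xrightarrow{\ a\mapsto a-a^p\ }\Fb .
\]
This map is onto, with kernel $\F$. So the $F(n)$ are acyclic for
$\Hom_{\mathcal B}(-,K_i)$, and on them this functor agrees with
$\Hom_{\mathcal A}(-,\Sigma^i\F)$. Resolving $M$ by sums of the $F(n)$ gives the
result.\qed

\subsection{Proof of lemma \ref{levcom}}\label{pflev}
By proposition \ref{layers} b), it suffices to compare the spectra $\partial Z^s_N$.
The complex $\Q^{\circ s}(n)$ is quasi-isomorphic to the permutation module on
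$\Oo^{\circ s}(n)$, and it is $\Sigma_n$-free if $s\ge1$. So $Z^s_N(Y)$ is a finite
product, over $n\le N$ and over the $\Sigma_n$-orbits in $\Oo^{\circ s}(n)$, of the
spaces
\[
\Map\big(((\rC Y)^{\otimes n})_{h\Pi},K\big),
\]
where $\Pi$ is the stabilizer of a point of the orbit.

Suppose that a Sylow $2$-subgroup $\Pi'$ of $\Pi$ is not transitive on the $n$
leaves. We claim that the corresponding factor has zero linearization. By the
transfer it is a natural retract of the same functor for $\Pi'$. For that functor,
the suspension map is induced by the diagonal $S^1\to S^n$. The diagonal is
$\Pi'$-equivariantly null, since the diagonal line in $\mathbb R^n$ lies in a plane
fixed pointwise by $\Pi'$. This proves the claim.

Suppose instead that $\Pi'$ is transitive on the leaves. It is then transitive on
the vertices of each level, and the stabilizer of a vertex is transitive on the
inputs of that vertex. So all vertices of a level have the same number of inputs,
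and this number is a power $2^a$. If $\Oo=\Lev$, the label of such a vertex is
invariant under a transitive group, so it is $(a,\dots,a)$. Call trees of this form
\emph{uniform}.

For both operads, the projection of $Z^s_N$ on the factors indexed by uniform trees
is thus an equivalence after linearization. The map
$\Lev^{\circ s}\to\Com^{\circ s}$ restricts to an equivariant bijection between the
sets of uniform trees. This proves the lemma.\qed

\end{document}
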